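\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\def\bZ{{\mathbb Z}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\hU{\widehat U}
\def\hH{\widehat H}
\def\CAT{{\rm CAT}(0)}
\begin{document}
\title[On flat tori in ramified covers]{On flat tori in ramified covers of Hermitian locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: Ramified cover, Totally geodesic divisor, Kodaira fibration, Flat torus\\
{\it AMS 2020 Mathematics subject classification: Primary 14J29, 20F67, 32M15}}
\maketitle

\noindent{\bf Abstract} {\it We consider covers of a compact quotient of a bounded symmetric domain, ramified along totally geodesic divisors which meet at right angles. We show that the fundamental group of any such Galois cover contains a free abelian group whose rank is that of the domain. This answers in the negative, for Galois covers, the question whether such a ramification can remove all the flats, and it implies that no Galois double \'etale Kodaira fibration is atoroidal.}

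\section{Introduction}

Gromov observed in \cite[\S4.4]{Gr} that a cover of a nonpositively curved manifold, ramified along totally geodesic submanifolds of codimension two which cross orthogonally, is again nonpositively curved in the metric sense. A flat meeting the branch locus transversally does not survive in the cover. One may therefore hope to obtain a hyperbolic group from a space of higher rank, by choosing a branch locus which meets all the flats. This works for the three-torus \cite{Gr} and, in a cubical form, for products of three graphs \cite{Br}, while an unpublished argument of Bestvina gives an obstruction for the five-torus.

In complex geometry the construction has two familiar instances. Applied to ball quotients, it yields negatively curved projective manifolds, cf.~\cite{Z}, \cite{ST}. Applied to a product of two curves, it yields the fibrations of Kodaira \cite{Ko} and Atiyah \cite{At}, and more generally the double \'etale Kodaira fibrations of Catanese and Rollenske \cite{CR}. Many Galois covers of this kind are known, cf.~\cite{CR}, \cite{LLR}, \cite{CP}, and their locally $\CAT$ metrics are discussed in \cite{LP}. The atoroidal surface bundles of Kent and Leininger \cite{KL} raise the question whether a Kodaira fibration can be atoroidal, and these covers are the first candidates.

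The closest earlier work is that of Stadler \cite{St}, who studied the flats in a cover of the square of a curve ramified along the diagonal. In that case two disjoint closed geodesics already span a torus which misses the branch locus. For a general branch locus there is no evident reason for such a torus to exist. Our aim is to produce tori without any bound on the size of the branch locus, and in every dimension.

Let $\Omega$ be a bounded symmetric domain of rank $r$, possibly reducible, with its Bergman metric, and let $X=\Gamma\backslash\Omega$ be its quotient by a torsion-free cocompact lattice. By a {\it hyperplane} we mean a complete connected totally geodesic complex hypersurface of $\Omega$. A divisor $D\subset X$ is called {\it orthogonal} if its preimage in $\Omega$ is a union of hyperplanes, any two of which are disjoint or meet orthogonally. Every smooth totally geodesic divisor is orthogonal. We write $F_2$ for the free group of rank two.

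\bigskip
\noindent{\bf Main Theorem} {\it Let $Y$ be a compact connected complex manifold and $f:Y\to X$ a finite surjective holomorphic map whose branch divisor $D$ is orthogonal. Assume that $f$ is Galois or, more generally, that $f$ is ramified along every component of $f^{-1}(D)$.
\begin{itemize}
\item[(a)] The largest rank of a free abelian subgroup of $\pi_1(Y)$ is $r$.
\item[(b)] The group $\pi_1(Y)$ is Gromov hyperbolic if and only if $\Omega$ is a ball.
\item[(c)] If $D\neq\emptyset$ and all ramification indices over $D$ are at least $3$, then $\pi_1(Y)$ contains $F_2\times\bZ^{r-1}$.
\end{itemize}}
\bigskip

These statements are deduced from Theorem~\ref{th:lift} and Lemma~\ref{lem:upper}. For a product of two curves they have the following consequence, see Theorem~\ref{th:kodaira}.

\medskip
\noindent{\bf Corollary} {\it No Galois double \'etale Kodaira fibration is atoroidal. If its ramification indices are at least $3$, it carries no real analytic Riemannian metric of nonpositive sectional curvature.}
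\medskip

We do not settle the existence of atoroidal Kodaira fibrations in general. In particular, our method says nothing about covers having unramified sheets over $D$.

The idea of the proof is that two disjoint hyperplanes at minimal distance are joined by a whole family of common perpendiculars, which no third hyperplane can cut. Repeating this gives a Euclidean box whose faces lie in hyperplanes, and the lifts of the box to $Y$ fit together into a torus. Section~1 collects the facts we need. The box is found in Section~2 and lifted in Section~3, and Section~4 treats Kodaira fibrations.

\section{Basic facts}

\subsection{} The Bergman metric is K\"ahler--Einstein with negative Einstein constant. We denote its curvature tensor by $R$ and the complex structure by $J$. The next two lemmas are classical.

\begin{lemm}\label{lem:refl}
Every hyperplane $H$ is the fixed point set of an isometric involution $s_H$ of $\Omega$. If $H$ and $H'$ meet orthogonally, then $s_H(H')=H'$, and $s_H$ commutes with $s_{H'}$.
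\end{lemm}

\begin{proof}
Let $x\in H$, $T=T_xH$ and $N=T^\perp$. As $H$ is totally geodesic, the components of $R$ with three arguments in $T$ and one in $N$ vanish. Hence, for a unit vector $e\in N$ and $t\in T$, the Einstein condition gives
$$0={\rm Ric}(e,t)=\langle R(Je,e)t,Je\rangle.$$
Since $N$ is a complex line, the components with three arguments in $N$ and one in $T$ vanish as well. The linear map equal to $1$ on $T$ and $-1$ on $N$ thus preserves $R$, and so it is the differential of an isometry $s_H$. The last assertion is read off from the differentials at a point of $H\cap H'$.
\end{proof}

Note that the point of $H$ nearest to $y\in\Omega$ is the midpoint of $y$ and $s_H(y)$.

\begin{lemm}\label{lem:real}
If $e$ and $v$ span a plane of zero curvature in $\Omega$, then $\langle Je,v\rangle=0$.
\end{lemm}

\begin{proof}
In a symmetric space of noncompact type, the hypothesis implies $R(e,v)=0$. The Ricci form therefore vanishes on $(e,v)$, and it is a nonzero multiple of the K\"ahler form.
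\end{proof}

\subsection{}\label{sec:quoted} We shall quote the following results.

\smallskip\noindent
(F1) Let $G$ act freely, properly and cocompactly by isometries on a simply connected symmetric space $P$ of nonpositive curvature and rank $\rho$. Then some subgroup $\bZ^\rho\subset G$ acts cocompactly by translations on a $\rho$-dimensional flat of $P$. See \cite[\S8]{Mo}, and \cite{E} for the reduction to the case without Euclidean factor.

\smallskip\noindent
(F2) Let $A$ be a $\CAT$ space homeomorphic to a closed ball, and let $C\subset A$ be a convex, properly embedded, unknotted ball of codimension two. Then the finite cyclic covers of $A$ ramified along $C$ are $\CAT$ for the induced length metric \cite[\S4.4]{Gr}, cf.~also \cite{Al}.

\smallskip\noindent
(F3) A locally isometric map between compact connected locally $\CAT$ spaces is injective on fundamental groups \cite[II.4.14]{BH}.

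\smallskip\noindent
(F4) Let $M$ be a compact connected locally $\CAT$ space. If $\pi_1(M)$ contains $\bZ^s$, then the universal cover of $M$ contains an isometric copy of $\bR^s$. The group $\pi_1(M)$ is hyperbolic if and only if the universal cover contains no isometric copy of $\bR^2$. See \cite[II.7.1, III.H.1.5]{BH}.

\subsection{}\label{sec:local} Let $f$ be as in the Main Theorem, and let $\cH$ be the set of hyperplanes lying over $D$. It is locally finite and $\Gamma$-invariant. We give $Y$ the length metric induced by $f$. The fiber product $\widehat Y=\Omega\times_XY$ is a finite ramified cover of $\Omega$, on which $\Gamma$ acts freely with quotient $Y$.

Let $x\in\Omega$, let $H_1,\dots,H_p$ be the members of $\cH$ through $x$, and let $U$ be a closed ball around $x$ meeting no other member. The exponential map identifies $(U;H_1,\dots,H_p)$ with a Euclidean ball and the coordinate hyperplanes $w_1=0,\dots,w_p=0$. A component $\hU$ of the preimage of $U$ in $\widehat Y$ corresponds to a subgroup of finite index in $\pi_1(U\setminus\bigcup H_i)=\bZ^p$. By the smoothness criterion for affine toric varieties, this subgroup has the form $m_1\bZ\times\dots\times m_p\bZ$. Topologically, $\hU\to U$ is therefore given by
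$$w_i=z_i^{m_i}\quad(i\leqslant p),\qquad w_i=z_i\quad(i>p),$$
and $m_i\geqslant2$ by assumption. We write $\mu_i$ for the deck transformation multiplying $z_i$ by $\exp(2\pi\sqrt{-1}/m_i)$, and $\hH_i=\{z_i=0\}$.

\begin{lemm}\label{lem:cat}
The spaces $\hU$ and $\hU/\langle\mu_i\rangle$ are $\CAT$. In particular, $Y$ is locally $\CAT$.
\end{lemm}

\begin{proof}
Following Gromov, we ramify along one hyperplane at a time, in any order. Suppose that the cover obtained so far is $\CAT$ and that $H_k$ has not been used. The reflection $s_{H_k}$, which is $w_k\mapsto-w_k$, lifts to an isometry of this cover whose fixed point set is the preimage of $H_k$. That preimage is thus convex, and (F2) applies.
\end{proof}

\begin{lemm}\label{lem:upper}
If the universal cover of $Y$ contains an isometric copy of $\bR^s$, then $s\leqslant r$.
\end{lemm}

\begin{proof}
A small Euclidean $s$-ball embeds isometrically in some $\hU$. Replacing it by smaller balls, we may assume that each $\hH_i$ either contains it or misses it. The projection to $\Omega$ is then locally distance preserving on the ball. Indeed, near a point of the ball, the intersection of those $\hH_i$ which contain it is convex, and it maps homeomorphically, preserving lengths, onto an open part of a totally geodesic submanifold. So $\Omega$ contains a flat totally geodesic $s$-ball.
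\end{proof}

\section{Configurations of orthogonal hyperplanes}

\subsection{} In this section, all hyperplanes are taken from $\cH$.

\begin{defi}\label{def:box}
A \emph{box} is an isometrically embedded subset
$$B=[0,\ell_1]\times\dots\times[0,\ell_j]\times\bR^{\rho-j}\subset\Omega,\qquad \ell_i>0,\quad 0\leqslant j\leqslant\rho,$$
with the following properties.
\begin{itemize}
\item[(i)] Each of the $2j$ facets $\varphi$ of $B$ lies in a hyperplane $H_\varphi$, and the segments of $B$ perpendicular to $\varphi$ are perpendicular to $H_\varphi$.
\item[(ii)] Every other hyperplane meeting $B$ contains $B$.
\item[(iii)] A subgroup $\Lambda\cong\bZ^{\rho-j}$ of $\Gamma$ acts cocompactly on $B$, by translations of the last factor.
\end{itemize}
\end{defi}

By (i), we have $B\cap H_\varphi=\varphi$, and $s_{H_\varphi}$ acts on the flat spanned by $B$ as the Euclidean reflection in $\varphi$. We shall build a box of dimension $r$ by induction on the following objects.

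\begin{defi}
A pair $(P,G)$ is \emph{admissible} if $P\subset\Omega$ is a complete connected totally geodesic submanifold, not necessarily complex, if $G\subset\Gamma$ is a subgroup acting cocompactly on $P$, and if $s_Z(P)=P$ for every hyperplane $Z$ meeting $P$.
\end{defi}

The pair $(\Omega,\Gamma)$ is admissible. If $(P,G)$ is admissible and $Z$ meets $P$, then the nearest point projection to $Z$ maps $P$ into $P$, by the remark following Lemma~\ref{lem:refl}.

\begin{lemm}\label{lem:disjoint}
Let $(P,G)$ be admissible. Either every hyperplane meeting $P$ contains $P$, or there are two disjoint hyperplanes meeting $P$.
\end{lemm}

\begin{proof}
Suppose that the hyperplanes meeting $P$ intersect pairwise. By Lemma~\ref{lem:refl}, their reflections are distinct commuting involutions. The adjoint representation of the isometry group of $\Omega$ is faithful, and commuting involutions are simultaneously diagonalizable, so there are only finitely many of them. For such a hyperplane $Z$, a subgroup of finite index in $G$ therefore preserves $Z\cap P$, and $P$ lies within bounded distance of $Z\cap P$. This forces $Z\cap P=P$, since otherwise a geodesic of $P$ normal to $Z\cap P$ would move arbitrarily far from it.
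\end{proof}

\subsection{} The next proposition is the main step.

\begin{prop}\label{prop:slab}
Let $(P,G)$ be admissible, and suppose that two disjoint hyperplanes meet $P$. Then there are disjoint hyperplanes $H,H'$, an admissible pair $(P_1,G_1)$ with $G_1\subset G$ and ${\rm rank}\,P_1={\rm rank}\,P-1$, and an isometrically embedded product $S=P_1\times[0,\ell]\subset P$, where $\ell>0$ and $P_1=P_1\times\{0\}$, such that:
\begin{itemize}
\item[(a)] each segment $\{y\}\times[0,\ell]$ is a common perpendicular from $H$ to $H'$;
\item[(b)] $G_1$ acts on $S$ by $g(y,t)=(gy,t)$;
\item[(c)] $Z\cap S=(Z\cap P_1)\times[0,\ell]$ for every hyperplane $Z\neq H,H'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\ell$ be the infimum of $d(y,Z')$ over all triples $(y,Z,Z')$, where $Z,Z'$ are disjoint hyperplanes meeting $P$ and $y\in Z\cap P$. Using $G$, we may keep $y$ in a compact set. Since $\cH$ is locally finite, the infimum is attained, say at $(x,H,H')$, and $\ell>0$. The projection $x'$ of $x$ to $H'$ lies in $P$. By minimality, any segment of length $\ell$ from $H\cap P$ to $H'\cap P$ is perpendicular to both $H$ and $H'$. This applies to $[x,x']$.

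(a) Let $c$ be the geodesic line with $c(0)=x$ and $c(\ell)=x'$. As $P$ is a symmetric space, the union of the lines of $P$ parallel to $c$ is a complete totally geodesic submanifold $P_1\times\bR$, with $c(t)=(x,t)$. It contains a maximal flat of $P$, so ${\rm rank}\,P_1={\rm rank}\,P-1$.

Put $e=c'(0)$. The normal space of $H$ at $x$ is spanned by $e$ and $Je$. A nonzero vector tangent to $P_1\times\{0\}$ at $x$ is orthogonal to $e$ and spans a flat plane with it, so by Lemma~\ref{lem:real} it is orthogonal to $Je$. Hence $P_1\times\{0\}\subset H$. The same argument at $x'$ gives $P_1\times\{\ell\}\subset H'$. The segments $\{y\}\times[0,\ell]$ have length $\ell$, and (a) follows.

(b) We first check that
\begin{equation}\label{eq:P1}
P_1=\{y\in H\cap P:\ d(y,H')=\ell\}.
\end{equation}
One inclusion follows from (a). If $y$ belongs to the right-hand side, the segment from $y$ to its projection on $H'$ is a common perpendicular contained in $P$. The line extending it is an axis of $s_{H'}s_H$, and so is $c$. These two lines are thus parallel, and $y\in(P_1\times\bR)\cap H=P_1$.

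By \eqref{eq:P1} and (a), an isometry $g$ of $\Omega$ preserving each of $P$, $H$ and $H'$ preserves $P_1$ and acts on $S$ by
\begin{equation}\label{eq:action}
g(y,t)=(gy,t).
\end{equation}
Let $G_1$ be the stabilizer in $G$ of the ordered pair $(H,H')$. Then (b) holds. Moreover, $G_1$ is cocompact on $P_1$. To see this, choose a compact set $K\subset P$ with $GK=P$. If $g\in G$ takes a point of $P_1$ into $K$, then $gH$ and $gH'$ both meet the closed $\ell$-neighborhood of $K$. There are finitely many such pairs of hyperplanes, so these elements $g$ lie in finitely many cosets $g_\nu G_1$. The $G_1$-translates of the sets $g_\nu^{-1}K$ then cover $P_1$.

(c) Let $Z\neq H,H'$ contain a point $(y,t)$ of $S$. We claim that $Z$ meets both $H$ and $H'$. If $0<t<\ell$, this point of $Z\cap P$ is at distance less than $\ell$ from each of them, and the claim follows from the definition of $\ell$. If $t=0$, then $Z$ meets $H$ orthogonally at $y$. It therefore contains the geodesics normal to $H$ at $y$, and so it contains $(y,\ell)\in H'$. The case $t=\ell$ is symmetric.

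By Lemma~\ref{lem:refl}, $s_Z$ preserves $H$ and $H'$. It also preserves $P$, so it acts on $S$ as in \eqref{eq:action}. Taking fixed points gives (c).

Finally, a hyperplane meeting $P_1$ is either $H$, whose reflection fixes $P_1$, or one of the hyperplanes $Z$ just considered. Hence $(P_1,G_1)$ is admissible.
\end{proof}

\begin{theo}\label{th:box}
There is a box of dimension $r$ in $\Omega$. If $\cH\neq\emptyset$, it can be chosen with $j\geqslant1$.
\end{theo}

\begin{proof}
We show by induction on $\rho={\rm rank}\,P$ that, for every admissible pair $(P,G)$, there is a box of dimension $\rho$ in $P$ with $\Lambda\subset G$. If every hyperplane meeting $P$ contains $P$, the flat given by (F1) is such a box, with $j=0$. This covers the case $\rho=0$.

Otherwise, by Lemma~\ref{lem:disjoint}, Proposition~\ref{prop:slab} applies. Let $B_1\subset P_1$ be the box given by induction, and put $B=B_1\times[0,\ell]\subset S$. By part (a) of the proposition, its two new facets satisfy (i), with hyperplanes $H$ and $H'$. The hyperplanes attached to the facets of $B_1$ are different from $H$, which contains $B_1$, and from $H'$, which misses it. Part (c) now shows that a hyperplane $Z\neq H,H'$ meeting $B$ either contains $B$, or equals $H_\varphi$ for a facet $\varphi$ of $B_1$ and contains $\varphi\times[0,\ell]$. In the second case \eqref{eq:action} shows that $s_Z$ reverses the direction of $B$ normal to this facet, so this direction is normal to $Z$. This proves (i) and (ii), and (iii) follows from part (b).

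The theorem is the case of the pair $(\Omega,\Gamma)$.
\end{proof}

\section{Geometry of the lifts of a box}

\subsection{} Fix a box $B$ as in Theorem~\ref{th:box}, and an integer $q\geqslant2$ not exceeding any ramification index of $f$ over $D$. Let $\cL$ be the set of continuous sections of $\widehat Y\to\Omega$ over $B$.

By Definition~\ref{def:box}, all interior points of $B$ lie on the same hyperplanes, so $\widehat Y\to\Omega$ restricts to a finite covering over the interior of $B$. This covering is trivial. In the coordinates of \S\ref{sec:local}, its sections are given by roots of the functions $w_i$, and they extend continuously to the boundary of $B$. Thus $\cL$ is finite and nonempty, and a section over a small convex open part of $B$ extends uniquely to an element of $\cL$. Replacing $\Lambda$ by a subgroup of finite index, we may assume that all elements of $\cL$ are $\Lambda$-equivariant.

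Each facet $\varphi$ defines a permutation $\mu_\varphi$ of $\cL$. Given $\lambda\in\cL$, compose it, near a point $x\in\varphi$, with the deck transformation of \S\ref{sec:local} attached to $H_\varphi$, and extend the result to $B$. The outcome is locally constant in $x$, hence independent of $x$. The sections $\lambda$ and $\mu_\varphi\lambda$ agree on $\varphi$. If two facets are not opposite, they have a common point, and the local model at that point shows that their permutations commute.

\subsection{} Let $\Theta_i$ be the graph with two vertices joined by $q$ edges of length $\ell_i$, numbered $0,\dots,q-1$. The product
$$\Theta=\Theta_1\times\dots\times\Theta_j\times\bR^{r-j}$$
is a union of copies of $B$, indexed by $a\in\{0,\dots,q-1\}^j$. Let $Q$ be the quotient of $\cL\times\{0,\dots,q-1\}^j\times B$ by the identifications
$$(\lambda,a,x)\sim(\mu_\varphi^{\,b_i-a_i}\lambda,b,x),$$
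made whenever $a$ and $b$ differ only in the $i$-th entry and $x$ lies in one of the two facets $\varphi$ normal to the $i$-th direction. Since the permutations attached to different directions commute, $Q\to\Theta$ is a covering with fiber $\cL$. We give $Q$ the induced locally $\CAT$ metric. The formula $\Phi(\lambda,a,x)=\lambda(x)$ defines a continuous $\Lambda$-equivariant map $\Phi:Q\to\widehat Y$, which preserves lengths of paths.

\begin{prop}\label{prop:isom}
The map $\Phi$ is locally distance preserving.
\end{prop}

\begin{proof}
Consider a point of $Q$ over $x\in B$, and use the notation of \S\ref{sec:local}. Number the hyperplanes through $x$ so that $H_1,\dots,H_k$ belong to the facets through $x$. For $I\subset\{1,\dots,k\}$, put $s_I=\prod_{i\in I}s_{H_i}$.

A small ball around our point consists of copies of $B\cap U$ indexed by $a\in\{0,\dots,q-1\}^k$. On the copy $a$, the map $\Phi$ is $\mu^a\lambda$, where $\mu^a=\prod\mu_i^{a_i}$ and $\lambda$ is a fixed section with values in some $\hU$. Take two points $(a,y)$ and $(b,y')$, and let $I=\{i:a_i\neq b_i\}$. Unfolding along the facets indexed by $I$ shows that their distance in $Q$ is $d(y,s_Iy')$. Since $\Phi$ preserves lengths, it suffices to prove
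\begin{equation}\label{eq:dist}
d_{\hU}\bigl(\mu^a\lambda(y),\mu^b\lambda(y')\bigr)\geqslant d(y,s_Iy').
\end{equation}
By continuity, we may assume that $y$ and $y'$ lie on no facet. We argue by induction on $|I|$. The case $I=\emptyset$ holds because $\hU\to U$ does not increase distances.

Let $\gamma$ be the geodesic of $\hU$ from $\mu^a\lambda(y)$ to $\mu^b\lambda(y')$. We claim that it meets $\hH_i$ for each $i\in I$. Suppose that it misses $\hH_i$, and let $b'$ be obtained from $b$ by replacing $b_i$ with $a_i$. By induction, $\Phi$ maps the segment from $(a,y)$ to $(b',y')$ onto a geodesic $\gamma'$. This geodesic also misses $\hH_i$, because the distance to the $i$-th facet is affine and positive along the segment. Away from $\hH_i$, the map $\hU\to\hU/\langle\mu_i\rangle$ is a locally isometric covering. So $\gamma$ and $\gamma'$ project to local geodesics with the same endpoints, and these coincide by Lemma~\ref{lem:cat}. Uniqueness of lifts gives $\gamma=\gamma'$. Hence $\mu_i^{b_i-a_i}$ fixes a point outside $\hH_i$, which is impossible since $0<|b_i-a_i|<q\leqslant m_i$. The claim is proved.

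Let $\bar\gamma$ be the projection of $\gamma$ to $U$, and choose times $t_i$, for $i\in I$, with $\bar\gamma(t_i)\in H_i$. As the reflections $s_{H_i}$ commute, the path
$$t\longmapsto\Bigl(\prod_{i\in I,\ t_i\leqslant t}s_{H_i}\Bigr)\bar\gamma(t)$$
is continuous. It joins $y$ to $s_Iy'$ and has the same length as $\gamma$. This gives \eqref{eq:dist}.
\end{proof}

\begin{theo}\label{th:lift}
A connected finite cover of $\Theta_1\times\dots\times\Theta_j\times(\Lambda\backslash\bR^{r-j})$ admits a locally isometric, $\pi_1$-injective map to $Y$.
\end{theo}

\begin{proof}
Take a component of $\Lambda\backslash Q$, and apply Proposition~\ref{prop:isom}, Lemma~\ref{lem:cat} and (F3) to the map induced by $\Phi$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:main}
For $q=2$, each $\Theta_i$ is a circle, and Theorem~\ref{th:lift} gives a subgroup $\bZ^r$ of $\pi_1(Y)$. Together with Lemma~\ref{lem:upper} and (F4), this proves (a). It also proves (b), since the balls are exactly the domains of rank one. Under the hypotheses of (c), we can take $q=3$ and $j\geqslant1$. Then $\pi_1(Y)$ contains a subgroup of finite index in $(F_2)^j\times\bZ^{r-j}$, and hence a copy of $F_2\times\bZ^{r-1}$. \qed

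\begin{rem}
Some condition on the crossings of $D$ is needed. Let $C$ be the Fermat quintic, obtained from the $x$-line by taking fifth roots of $x$ and $1-x$. A fifth root of $x-y$ defines a cyclic cover of $C\times C$, ramified along $25$ graphs of automorphisms. These are totally geodesic, but they meet five at a time, and the cover is singular there. It is resolved by Hirzebruch's surface of exponent $5$ attached to the complete quadrilateral, which is a ball quotient \cite{H}.
\end{rem}

\section{Geometry of double \'etale Kodaira fibrations}

\subsection{} A Kodaira fibration is a holomorphic submersion with connected fibers from a compact complex surface onto a curve, which is not holomorphically locally trivial. It is {\it atoroidal} if the fundamental group of the surface does not contain $\bZ^2$. Following \cite{CR}, a {\it double \'etale} Kodaira fibration is a finite map $f:Y\to C_1\times C_2$ whose two components are Kodaira fibrations, and whose branch curve $D$ is smooth and \'etale over both $C_1$ and $C_2$. The curves $C_i$ have genus at least two. Also $D\neq\emptyset$, since otherwise the fibrations would be locally trivial.

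Here $\Omega$ is the bidisc. Each component of the preimage of $D$ covers both discs without ramification, so it is the graph of an automorphism of the disc, and thus a hyperplane. These hyperplanes are pairwise disjoint, so $D$ is orthogonal.

\begin{theo}\label{th:kodaira}
Let $f:Y\to C_1\times C_2$ be a double \'etale Kodaira fibration which is ramified along every component of $f^{-1}(D)$, for instance a Galois one.
\begin{itemize}
\item[(a)] $Y$ is not atoroidal. For $i=1,2$, some nontrivial element of $\pi_1(C_i)$ has a monodromy which is not pseudo-Anosov.
\item[(b)] If all ramification indices over $D$ are at least $3$, then $Y$ has no real analytic Riemannian metric of nonpositive sectional curvature.
\end{itemize}
\end{theo}

\begin{proof}
(a) By the Main Theorem, $\pi_1(Y)$ contains $\bZ^2$. Abelian subgroups of hyperbolic surface groups are cyclic. So this subgroup has nontrivial image in $\pi_1(C_i)$ and meets the fundamental group of the fiber nontrivially. The monodromy of an element of the image then fixes a nontrivial conjugacy class, which a pseudo-Anosov mapping class of a closed surface cannot do.

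(b) Since the hyperplanes are disjoint, the box of Theorem~\ref{th:box} has $j=1$. By \S\ref{sec:main}, $\pi_1(Y)$ contains $F_2\times\langle z\rangle$, where $f_*(z)$ is conjugate to a nontrivial element of $\Lambda$. This element translates a geodesic contained in the graph of an automorphism of the disc. Hence $f_*(z)=(z_1,z_2)$ with both $z_i\in\pi_1(C_i)$ nontrivial.

Let $A$ be the centralizer of $z$ in $\pi_1(Y)$, and let $\Sigma$ be a fiber of $Y\to C_1$. The image of $A$ in $\pi_1(C_i)$ centralizes $z_i$, so it is infinite cyclic. On the other hand, the image of $\pi_1(\Sigma)$ in $\pi_1(C_2)$ has finite index. Therefore $A\cap\pi_1(\Sigma)$ has infinite index in $\pi_1(\Sigma)$, and is free. It follows that $A$ has cohomological dimension at most $2$.

Suppose now that $Y$ has a real analytic metric of nonpositive curvature. Let $M$ be the subset of the universal cover on which the displacement function of $z$ is minimal. It is closed and convex. The square of this function is analytic, so $M$ contains the whole geodesic line through any two of its points. Thus $M$ is a complete totally geodesic submanifold. The group $A$ is cocompact on $M$, by the argument used for $G_1$ in Proposition~\ref{prop:slab}: only finitely many conjugates of $z$ attain their minimal displacement in a given compact set. So $A$ is the fundamental group of a closed aspherical manifold, of dimension at most $2$. Such a group does not contain $F_2\times\bZ$, a contradiction.
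\end{proof}

\begin{thebibliography}{LLR}

\bibitem[Al]{Al} Allcock, D., Completions, branched covers, Artin groups, and singularity theory, Duke Math. J. 162 (2013).

\bibitem[At]{At} Atiyah, M. F., The signature of fibre-bundles, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969.

\bibitem[Br]{Br} Brady, N., Branched coverings of cubical complexes and subgroups of hyperbolic groups, J. London Math. Soc. (2) 60 (1999).

\bibitem[BH]{BH} Bridson, M. R., Haefliger, A., Metric spaces of non-positive curvature, Grundlehren Math. Wiss. 319, Springer-Verlag, 1999.

\bibitem[CR]{CR} Catanese, F., Rollenske, S., Double Kodaira fibrations, J. Reine Angew. Math. 628 (2009).

\bibitem[CP]{CP} Causin, A., Polizzi, F., Surface braid groups, finite Heisenberg covers and double Kodaira fibrations, arXiv:1905.03170.

\bibitem[E]{E} Eberlein, P., Euclidean de Rham factor of a lattice of nonpositive curvature, J. Differential Geom. 18 (1983).

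\bibitem[Gr]{Gr} Gromov, M., Hyperbolic groups, in Essays in group theory, MSRI Publ. 8, Springer-Verlag, 1987.

\bibitem[H]{H} Hirzebruch, F., Arrangements of lines and algebraic surfaces, in Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983.

\bibitem[KL]{KL} Kent, A. E., Leininger, C. J., Atoroidal surface bundles, arXiv:2405.12067.

\bibitem[Ko]{Ko} Kodaira, K., A certain type of irregular algebraic surfaces, J. Analyse Math. 19 (1967).

\bibitem[LLR]{LLR} Lee, J. A, L\"onne, M., Rollenske, S., Double Kodaira fibrations with small signature, arXiv:1711.01792.

\bibitem[LP]{LP} Llosa Isenrich, C., Py, P., Mapping class groups, multiple Kodaira fibrations, and CAT(0) spaces, arXiv:2001.03694.

\bibitem[Mo]{Mo} Mostow, G. D., Strong rigidity of locally symmetric spaces, Ann. of Math. Studies 78, Princeton University Press, 1973.

\bibitem[St]{St} Stadler, S., An obstruction to the smoothability of singular nonpositively curved metrics on 4-manifolds by patterns of incompressible tori, Geom. Funct. Anal. 25 (2015).

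\bibitem[STo]{ST} Stover, M., Toledo, D., Residual finiteness for central extensions of lattices in ${\rm PU}(n,1)$ and negatively curved projective varieties, arXiv:2108.12404.

\bibitem[Z]{Z} Zheng, F., Examples of non-positively curved K\"ahler manifolds, Comm. Anal. Geom. 4 (1996).

\end{thebibliography}
\end{document}
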